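\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ben}{\mathbb N}
\newcommand{\pf}{{\mathcal P}_f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that F\o lner, Banach, and translation density are equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $A$ of a semigroup satisfying the {\it Strong F\o lner Condition\/}
has a F\o lner density $d(A)$, a Banach density $d^*(A)$, and a translation
density $d_t(A)$. Glasscock, Hindman, and Strauss proved that these three
numbers are equal by lifting F\o lner sets from a cancellative quotient. We
give a short proof from the definitions which uses no quotient. If a F\o lner
set is multiplied on the right so as to shrink it as much as possible, then for
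some $j$ the points that are hit at least $j$ times form a F\o lner set on which
every right translation is injective. The equality follows quickly. We also
answer a question of the same authors by showing that the left invariant means
form the weak* closed convex hull of those which arise from F\o lner nets.
\end{abstract}

\section{Three densities and two easy inequalities}

We first fix our notation, which agrees with that of \cite{GHS}. Let
$(S,\cdot)$ be a semigroup. We write $\pf(S)$ for the family of nonempty finite
subsets of $S$, and for $x,y\in S$ we put $\lambda_x(y)=xy$ and $\rho_x(y)=yx$.
If $A\subseteq S$, then $\chi_A$ is its characteristic function and
$Ax^{-1}=\{y\in S:yx\in A\}$.

Each density has a subsection below. Along the way we prove the known
inequalities $d\leq d^*\leq d_t$, so that the reader has the whole argument in
one place.

\subsection{Banach density}

A {\it mean\/} on $S$ is a positive linear functional $\mu$, with
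$\mu(\chi_S)=1$, on the space $l_\infty(S)$ of bounded real functions on $S$.
It is {\it left invariant\/} if $\mu(f\circ\lambda_s)=\mu(f)$ whenever
$f\in l_\infty(S)$ and $s\in S$. The set of left invariant means is denoted by
$LIM(S)$, and $S$ is {\it left amenable\/} when this set is nonempty. By the
Alaoglu Theorem, the set of all means is weak* compact. This is the only fact
that our proof of the main theorem takes from elsewhere.

\begin{definition}
The {\it Banach density\/} of a subset $A$ of a left amenable semigroup
$(S,\cdot)$ is $d^*(A)=\sup\{\mu(\chi_A):\mu\in LIM(S)\}$.
\end{definition}

\subsection{F\o lner density}

\begin{definition}\label{defd}
Let $(S,\cdot)$ be a semigroup.
\begin{itemize}
\item[(a)] Given $H\in\pf(S)$ and $\epsilon>0$, we call $K\in\pf(S)$
{\it $(H,\epsilon)$-invariant\/} if $|K\setminus sK|<\epsilon|K|$ for each
$s\in H$.
\item[(b)] The {\it Strong F\o lner Condition\/} (SFC) is the requirement that
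an $(H,\epsilon)$-invariant set exist for every $H$ and $\epsilon$.
\item[(c)] If $S$ satisfies SFC and $A\subseteq S$, the {\it F\o lner
density\/} $d(A)$ is the supremum of those $\alpha\in[0,1]$ such that, for every
$H$ and $\epsilon$, some $(H,\epsilon)$-invariant set $K$ has
$|A\cap K|\geq\alpha|K|$.
\end{itemize}
\end{definition}

For $K\in\pf(S)$, let $\mu_K$ be the mean given by
$\mu_K(f)=\frac{1}{|K|}\sum_{k\in K}f(k)$. The next lemma is the standard
passage from sets to means; see \cite[Theorem 1]{AW} and
\cite[Theorem 1.13]{GHS}.

\begin{lemma}\label{dleqdstar}
Let $(S,\cdot)$ be a semigroup satisfying SFC. Then $S$ is left amenable, and
$d(A)\leq d^*(A)$ for each $A\subseteq S$.
\end{lemma}

\begin{proof}
Given $K\in\pf(S)$, $s\in S$, and $f\in l_\infty(S)$, each $y\in K\cap sK$
contributes a term $f(y)$ to both $\sum_{k\in K}f(sk)$ and $\sum_{k\in K}f(k)$.
Cancelling one such term for each $y$ leaves $|K\setminus sK|$ terms in each
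sum, so
\begin{equation}\label{almostinv}
|\mu_K(f\circ\lambda_s)-\mu_K(f)|\leq 2\|f\|_\infty\frac{|K\setminus sK|}{|K|}\,.
\end{equation}
Let $\alpha$ be any number with the property in Definition \ref{defd}(c); by
SFC, $0$ is one. Direct $\pf(S)\times\ben$ coordinatewise, and for each $(H,n)$
pick an $(H,1/n)$-invariant set $K$ with $\mu_K(\chi_A)\geq\alpha$. The resulting
net of means has a weak* cluster point $\mu$. Then $\mu(\chi_A)\geq\alpha$, and
$\mu\in LIM(S)$ by (\ref{almostinv}).
\end{proof}

\subsection{Translation density}

\begin{definition}
The {\it translation density\/} of a subset $A$ of a semigroup $(S,\cdot)$ is
$$d_t(A)=\inf_{F\in\pf(S)}\ \max_{x\in S}\frac{|F\cap Ax^{-1}|}{|F|}\,.$$
\end{definition}

The maximum exists because the ratio takes only finitely many values. Thus
$d_t(A)$ is the largest $\alpha$ such that every $F\in\pf(S)$ admits an $x\in S$
with $|F\cap Ax^{-1}|\geq\alpha|F|$, in agreement with
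\cite[Definition 1.16]{GHS}. The following averaging argument comes from
\cite[Theorem 3.2]{BG}; see also \cite[Corollary 1.18]{GHS}.

\begin{lemma}\label{dstarleqdt}
If $(S,\cdot)$ is a left amenable semigroup and $A\subseteq S$, then
$d^*(A)\leq d_t(A)$.
\end{lemma}

\begin{proof}
Let $\mu\in LIM(S)$ and $F\in\pf(S)$. The function
$g=\sum_{a\in F}\chi_A\circ\lambda_a$ satisfies $g(x)=|F\cap Ax^{-1}|$, so
$|F|\,\mu(\chi_A)=\mu(g)\leq\max_{x\in S}|F\cap Ax^{-1}|$.
\end{proof}

What remains is the inequality $d_t\leq d$. Bergelson and Glasscock
\cite[Theorem 3.5]{BG} obtained it for semigroups with SFC that are commutative
or left cancellative, and Glasscock, Hindman, and Strauss
\cite[Theorem 3.15]{GHS} obtained it from SFC alone. Theirs is the only earlier
proof of the general case that we know of. Ours occupies the next section.

\section{F\o lner sets that no right translation can shrink}

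To prove that $d_t(A)\leq d(A)$, one would like to take an
$(H,\epsilon)$-invariant set $F$ and move it to a translate $Fx$ that is rich in
points of $A$. The obstacle is that $\rho_x$ may identify most of the points of
$F$, which can destroy both the invariance and the proportion of points in $A$.
(Compare \cite[Theorem 5.6]{GHS}.) So we look for an $F$ on which every $\rho_x$
is injective.

Our first lemma is due to Klawe \cite[Theorem 2.2]{K}, and its conclusion is
called the {\it Klawe condition\/} in \cite{GK}. We include the counting
argument, for which we claim no novelty.

\begin{lemma}\label{klawe}
Let $(S,\cdot)$ be a semigroup satisfying SFC, and let $s,a,b\in S$. If $sa=sb$,
then $ax=bx$ for some $x\in S$.
\end{lemma}

\begin{proof}
Let $K$ be $(\{s,a,b\},\frac14)$-invariant, and pick $B\subseteq K$ which
$\lambda_s$ maps bijectively onto $sK$. Then $|B|>\frac34|K|$ and
$|B\setminus aK|<\frac14|K|$, so $|B\cap aK|>\frac12|K|$. Hence $ax\in B$ for
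more than half of the points $x\in K$. The same holds for $b$, so there is an $x$
with $ax,bx\in B$. Since $sax=sbx$ and $\lambda_s$ is injective on $B$, we have
$ax=bx$.
\end{proof}

The proof of the next lemma is the point of this paper. It combines two familiar
devices: the choice of a map of least rank, as in the theory of finite
transformation semigroups, and Namioka's decomposition of a function into its
level sets \cite{N}.

\begin{lemma}\label{key}
Let $(S,\cdot)$ be a semigroup satisfying SFC, let $H\in\pf(S)$, and let
$\epsilon>0$. There is an $(H,\epsilon)$-invariant set $F$ such that $\rho_x$ is
injective on $F$ for every $x\in S$.
\end{lemma}

\begin{proof}
Let $K$ be $(H,\epsilon/|H|)$-invariant, and pick $u\in S$ with $|Ku|$ as small
as possible. Then $|Kux|\geq|Ku|$ for all $x\in S$, so every $\rho_x$ is
injective on $Ku$. By Lemma \ref{klawe}, every $\lambda_s$ is therefore injective
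on $Ku$ as well.

For $B\subseteq K$ and $j\geq1$, let $B_j$ be the set of points of $Ku$ that have
at least $j$ preimages in $B$ under $\rho_u$. A point with exactly $m$ preimages
lies in $m$ of these sets, so $\sum_j|B_j|=|B|$. We shall take $F$ to be one of
the sets $K_j$.

Let $s\in H$. If $y\in(K\cap sK)_j$, then $y\in K_j$ and $y=sk_1u=\cdots=sk_ju$
for some distinct $k_1,\ldots,k_j\in K$. Cancelling $s$ gives
$k_1u=\cdots=k_ju$, so $k_1u\in K_j$ and $y\in sK_j$. Thus
$(K\cap sK)_j\subseteq K_j\cap sK_j$, and so
$$\sum_j|K_j\setminus sK_j|\leq\sum_j\big(|K_j|-|(K\cap sK)_j|\big)
=|K|-|K\cap sK|<\frac{\epsilon}{|H|}\,|K|\,.$$
Summing over $s\in H$, we get
$\sum_j\sum_{s\in H}|K_j\setminus sK_j|<\epsilon|K|=\sum_j\epsilon|K_j|$. Hence
$\sum_{s\in H}|K_j\setminus sK_j|<\epsilon|K_j|$ for some $j$. This $K_j$ is
nonempty, $(H,\epsilon)$-invariant, and contained in $Ku$.
\end{proof}

We can now prove the theorem of Glasscock, Hindman, and Strauss.

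\begin{theorem}\label{main}
If $(S,\cdot)$ is any semigroup satisfying SFC and $A\subseteq S$, then
$d(A)=d^*(A)=d_t(A)$.
\end{theorem}

\begin{proof}
In view of Lemmas \ref{dleqdstar} and \ref{dstarleqdt}, only $d_t(A)\leq d(A)$
needs proof. Given $H\in\pf(S)$ and $\epsilon>0$, take $F$ from Lemma \ref{key},
and pick $x\in S$ with $|F\cap Ax^{-1}|\geq d_t(A)|F|$. Since $\rho_x$ is
injective on $F$, we have $|Fx|=|F|$ and $|A\cap Fx|\geq d_t(A)|Fx|$. Finally,
$Fx$ is $(H,\epsilon)$-invariant, because
$Fx\setminus sFx\subseteq(F\setminus sF)x$ for each $s\in H$.
\end{proof}

We close this section by comparing the two proofs. The last step above is the
same as in \cite{GHS}, and the statement of Lemma \ref{key} is implicit there.
The difference lies in how $F$ is found. The proof in \cite{GHS} identifies $a$
and $b$ whenever $ax=bx$ for some $x$, and it quotes \cite[Lemma 3.2]{HS}, which
builds on work of Granirer and Klawe, for the fact that the result is a
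cancellative semigroup satisfying SFC. (The usual route to SFC here is to
transfer an invariant mean to the quotient and then apply the F\o lner theorem
for left cancellative semigroups \cite{N}.) A F\o lner set of the quotient is
then lifted by a choice function, and the lift is corrected by an element of an
intersection of right ideals, which is nonempty by left amenability.

Of these ingredients we have kept only Lemma \ref{klawe}, which is what makes
that quotient left cancellative. The congruence, the quotient, the F\o lner
theorem, the lifting, and the right ideals are all replaced by the count in Lemma
\ref{key}. In particular, the inequality $d_t\leq d$, whose statement does not
mention means, is now proved without them.

\section{F\o lner nets generate all left invariant means}

This section is not needed for Theorem \ref{main}. It records what the same
argument gives when $\chi_A$ is replaced by an arbitrary bounded function.

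\begin{definition}
Let $(S,\cdot)$ be a semigroup. A net $\langle F_i\rangle_{i\in D}$ in $\pf(S)$
is a {\it F\o lner net\/} if $|F_i\setminus sF_i|/|F_i|\to0$ for each $s\in S$.
We write $LIM_0(S)$ for the set of all weak* cluster points of the nets
$\langle\mu_{F_i}\rangle_{i\in D}$ obtained from F\o lner nets.
\end{definition}

The following theorem answers \cite[Question 1.15]{GHS}, where the left
cancellative case is noted to be known.

\begin{theorem}
If $(S,\cdot)$ is a semigroup satisfying SFC, then the weak* closed convex hull
of $LIM_0(S)$ is $LIM(S)$.
\end{theorem}

\begin{proof}
The set $LIM(S)$ is convex and weak* closed, and it contains $LIM_0(S)$ by
(\ref{almostinv}). By the Hahn-Banach separation theorem, it therefore suffices
to find, for given $\mu\in LIM(S)$ and $f\in l_\infty(S)$, some
$\nu\in LIM_0(S)$ with $\nu(f)\geq\mu(f)$.

For $(H,n)\in\pf(S)\times\ben$, take $F$ from Lemma \ref{key} with
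$\epsilon=1/n$, and let $g=\frac{1}{|F|}\sum_{a\in F}f\circ\lambda_a$. Then
$\mu(g)=\mu(f)$, so $g(x)>\mu(f)-1/n$ for some $x\in S$. Since $\rho_x$ is
injective on $F$, we have $g(x)=\mu_{Fx}(f)$, and $Fx$ is $(H,1/n)$-invariant as
in the proof of Theorem \ref{main}. These sets $Fx$, indexed by $(H,n)$, form a
F\o lner net, and any cluster point $\nu$ of the means $\mu_{Fx}$ has
$\nu(f)\geq\mu(f)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AW} L. N. Argabright and C. O. Wilde, {\it Semigroups satisfying a
strong F\o lner condition\/}, Proc. Amer. Math. Soc. {\bf 18} (1967), 587--591.

\bibitem{BG} V. Bergelson and D. Glasscock, {\it On the interplay between
additive and multiplicative largeness and its combinatorial applications\/},
J. Combin. Theory Ser. A {\bf 172} (2020), 105203.

\bibitem{GHS} D. Glasscock, N. Hindman, and D. Strauss, {\it F\o lner, Banach,
and translation density are equal and other new results about density in left
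amenable semigroups\/}, arXiv:2412.14281.

\bibitem{GK} R. D. Gray and M. Kambites, {\it Amenability and geometry of
semigroups\/}, Trans. Amer. Math. Soc. {\bf 369} (2017), 8087--8103.

\bibitem{HS} N. Hindman and D. Strauss, {\it Thick sets are exactly the sets with
F\o lner density 1\/}, Semigroup Forum (2024).

\bibitem{K} M. Klawe, {\it Semidirect product of semigroups in relation to
amenability, cancellation properties, and strong F\o lner conditions\/}, Pacific
J. Math. {\bf 73} (1977), 91--106.

\bibitem{N} I. Namioka, {\it F\o lner's conditions for amenable semi-groups\/},
Math. Scand. {\bf 15} (1964), 18--28.

\end{thebibliography}

\end{document}
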